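\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,stmaryrd,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
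\DeclareMathOperator{\rank}{rank}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\HHi}{\HH^1_{\rm int}}

\title{Integrable derivations on blocks of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integrable derivations on every block of a finite group whose defect groups are abelian or of exponent $p$, and hence decide when such a block has a smooth automorphism group scheme. The smoothness criterion depends only on the fusion system. We also show that in odd characteristic every derivation on the group algebra of every symmetric group is integrable. The main tool is a Brauer construction for truncated automorphisms that is compatible with Gerstenhaber's obstruction classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$ of characteristic $p>0$. A derivation on $A$ is integrable if it is the linear term of an automorphism $1+\alpha_1t+\alpha_2t^2+\cdots$ of $A\llbracket t\rrbracket$. The classes of integrable derivations form a subspace $\HHi(A)$ of $\HH^1(A)$, and the two are equal exactly when the automorphism group scheme of $A$ is smooth \cite[Theorem 1.2]{FGM}. Building on \cite{G,ML}, Briggs and Rubio y Degrassi proved that $\HHi(A)$ is a restricted Lie algebra, invariant under derived equivalences and, for self-injective algebras, under stable equivalences of Morita type \cite{BR}.

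To use this invariant in modular representation theory one has to know which derivations on a block are integrable. Farkas, Geiss and Marcos showed that the group algebra of a nontrivial $p$-group has a non-integrable derivation, and suggested that the same holds whenever $p$ divides the order of the group \cite{FGM}. In \cite{BR} this was disproved for odd $p$ by the group $S_p$, using the classification of blocks with cyclic defect groups. This left open the underlying problem: which derivations on a block are integrable, and which blocks have a smooth automorphism group scheme?

We solve this problem for three large classes of blocks. None of the proofs uses the classification of finite simple groups.

Suppose first that a block $B$ has an abelian defect group $P$, with inertial quotient $E$. Write $P=\prod_rP_r$, where $r$ runs through $p,p^2,\dots$ and $P_r$ is an $E$-invariant product of cyclic groups of order $r$. Let $P^r$ be the subgroup of $r$th powers.

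\begin{theorema}[See Theorem \ref{th_abelian}]\label{thA}
Let $B$ be a block with an abelian defect group $P$ and inertial quotient $E$. There is a surjection $\rho\colon\HH^1(B)\to\Der(kP)^E$ such that a derivation $d$ is integrable if and only if $\rho(d)$ is integrable. The codimension of $\HHi(B)$ in $\HH^1(B)$ is
\[
\sum_r\ \sum_{y\in P^r/E}\rank C_{P_r}(C_E(y)).
\]
\end{theorema}

So $B$ and its Brauer correspondent have the same codimension, as Brou\'e's abelian defect group conjecture predicts.

For defect groups of exponent $p$, of any nilpotency class, the answer is given by the focal subgroup $\foc(B)\leq P$.

\begin{theorema}[See Theorem \ref{th_expp}]\label{thB}
Let $B$ be a block with a defect group $P$ of exponent $p$. A derivation on $B$ is integrable if and only if it preserves the Jacobson radical, and
\[
\HH^1(B)/\HHi(B)\cong\Hom(P/\foc(B),k^+).
\]
\end{theorema}

It follows that if a Sylow $p$-subgroup of $G$ is homocyclic or of exponent $p$, then the principal block has a non-integrable derivation if and only if $G$ has a normal subgroup of index $p$ (Corollary \ref{cor_principal}). The last theorem places no restriction on the defect.

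\begin{theorema}[See Theorem \ref{th_sym}]\label{thC}
If $p$ is odd then every derivation on $kS_n$ is integrable, for every $n$. If $p\geq5$ the same holds for the alternating groups.
\end{theorema}

The Lie algebra $\HH^1(B)$ itself has been studied recently in \cite{ABR,LW}, and the focal subgroup appears in work of Linckelmann on automorphisms of blocks in mixed characteristic \cite{Lf}. Our approach is to locate Gerstenhaber's obstruction classes inside $\HH^2(kG)$. We show that they remain obstruction classes on passing to the centraliser of an element of order $p$, and then apply determinant and trace arguments in these centralisers. We do not settle the case of an arbitrary defect group; see Question \ref{q}.

\subsection*{Outline}
In Section \ref{sec_obs} we study the obstruction classes of an arbitrary finite group algebra. Sections \ref{sec_ab}, \ref{sec_exp} and \ref{sec_sym} contain the proofs of Theorems \ref{thA}, \ref{thB} and \ref{thC}. Each of these proofs relies on Section \ref{sec_obs}, but not on the other two. The appendix fixes notation for blocks and lists the known facts (B1)--(B6) that we use.

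\section{Obstructions to integrability}\label{sec_obs}

\subsubsection*{Notation}
Throughout, $k$ is algebraically closed of characteristic $p$, with additive group $k^+$, and $G$ is a finite group. We put $k_n=k[t]/(t^n)$. The class sum of $w\in G$ is $K_w$, the $p$-part of $w$ is $w_p$, and $\tau(y)$ is the coefficient of $1$ in $y\in kG$. For a $p$-subgroup $Q$, the projection $kG\to kC_G(Q)$ restricts to the Brauer homomorphism $\Br_Q$ on the fixed points $(kG)^Q$. We write $\Br_z$ for $\Br_{\langle z\rangle}$.

For $n\geq2$ let $\Aut_1(A\otimes k_n)$ be the group of $k_n$-algebra automorphisms $\alpha=1+\alpha_1t+\dots+\alpha_{n-1}t^{n-1}$. Gerstenhaber attaches to $\alpha$ a class $\obs(\alpha)\in\HH^2(A)$, which vanishes if and only if $\alpha$ extends over $k_{n+1}$, and which satisfies $\obs(\alpha\beta)=\obs(\alpha)+\obs(\beta)$; see \cite{G} or \cite[Section 2.1]{BR}. We call these classes \emph{obstruction classes}. Composing $\alpha$ with conjugation by a unit congruent to $1$ modulo $t$ does not change $\obs(\alpha)$. Neither does replacing $\alpha$ by $\alpha(t^j)\in\Aut_1(A\otimes k_{nj})$.

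The first lemma explains what has to be known about these classes.

\begin{lemma}\label{lem_int}
Let $V=\bigoplus_rV_r$ be a direct sum of abelian groups indexed by $r=p,p^2,\dots,q$, and let $\delta\colon\HH^1(A)\to V$ be additive and surjective. Suppose that each $\alpha\in\Aut_1(A\otimes k_n)$ has an invariant $\nu(\alpha)\in V$, additive in $\alpha$ and depending only on $\obs(\alpha)$, such that
\begin{enumerate}
\item $\nu(\alpha)=0$ if and only if $\obs(\alpha)=0$;
\item $\nu_r(\alpha)=0$ if $r$ does not divide $n$;
\item $\nu_r(\alpha)=\delta_r(\alpha_1)$ if $r=n$.
\end{enumerate}
Then $\HHi(A)=\ker\delta$.
\end{lemma}

\begin{proof}
If $d$ is integrable then $\delta(d)=0$ by (1) and (3). For the converse put $V_{\leq r}=\bigoplus_{s\leq r}V_s$ and $V_{\leq1}=0$, and consider the statement
\begin{equation}\tag{$*_r$}
\text{every element of $V_{\leq r}$ equals $\nu(\gamma)$ for some $\gamma\in\Aut_1(A\otimes k_r)$.}
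\end{equation}
Let $\alpha\in\Aut_1(A\otimes k_n)$, and if $n$ is one of the indices assume that $\delta_n(\alpha_1)=0$. Then $\nu(\alpha)\in V_{\leq s}$, where $s$ is the largest proper divisor of $n$ dividing $q$. If $s=1$ then $\alpha$ extends over $k_{n+1}$. If $s>1$ and $(*_s)$ holds, choose $\gamma$ over $k_s$ with $\nu(\gamma)=\nu(\alpha)$. Then $\alpha\,\gamma(t^{n/s})^{-1}$ extends over $k_{n+1}$, and it has the same linear term as $\alpha$.

We prove $(*_r)$ by induction. Given $v\in V_{\leq r}$, choose $d$ with $\delta(d)=v_r$. By the previous paragraph $d$ is the linear term of some $\alpha\in\Aut_1(A\otimes k_r)$, and $v-\nu(\alpha)\in V_{\leq r/p}$. If $r=p$ we are done, and otherwise we multiply $\alpha$ by $\gamma(t^p)$ for a suitable $\gamma$ given by $(*_{r/p})$.

Finally, if $\delta(d)=0$ then the extension process can be continued indefinitely, starting from $1+dt$. The correction at stage $n$ only affects terms of degree at least $n/q$, so the process converges to an automorphism of $A\llbracket t\rrbracket$.
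\end{proof}

\subsection{Components of Hochschild classes}
We identify $\HH^*(kG)$ with $\Ho^*(G,kG)$, where $G$ acts by conjugation. A derivation $d$ corresponds to the cocycle $x\mapsto d(x)x^{-1}$. For $\alpha\in\Aut_1(k_nG)$, choose lifts $\tilde\alpha(x)\in k_{n+1}G$ of the elements $\alpha(x)$, with $\tilde\alpha(1)=1$. Then $\obs(\alpha)$ is represented by the cocycle $c$ defined by
\begin{equation}\label{eq_c}
\tilde\alpha(x)\tilde\alpha(y)=\big(1+t^nc(x,y)\big)\tilde\alpha(xy)\qquad(x,y\in G).
\end{equation}
An automorphism of a block $kGb$ will be extended by the identity on the other blocks, so that its obstruction class $o$ satisfies $bo=o$.

\begin{definition}
Let $\eta\in\Ho^*(G,kG)$.
\begin{enumerate}
\item For $w\in G$, the class $\eta_w\in\Ho^*(C_G(w),k)$ is obtained by restricting to $C_G(w)$ and taking the coefficient of $w$. By Shapiro's lemma $\eta=0$ if and only if every $\eta_w=0$.
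\item For a $p$-subgroup $Q$ we put
\[
\eta_Q=\sum_{w\in C_G(Q)}\res_Q(\eta_w)\otimes w\ \in\ \Ho^*(Q,k)\otimes Z(kC_G(Q)).
\]
\item For an elementary abelian $p$-subgroup $Z$ with centraliser $C$, the class $\Br_Z(\eta)\in\Ho^*(C,kC)$ is obtained by restricting to $C$ and projecting onto $kC$.
\end{enumerate}
\end{definition}

Let $z$ have order $p$. A class $\xi\in\Ho^2(L,k)$, for a group $L$ containing $z$, defines a central extension of $L$ by $k^+$. We write $\xi(z)\in k$ for the $p$th power of a lift of $z$ to this extension. For $\eta\in\Ho^2(G,kG)$ we put
\[
\eta(z)=\sum_{w\in C_G(z)}\eta_w(z)\,w\ \in Z(kC_G(z)).
\]
If $o=\obs(\alpha)$, then \eqref{eq_c} gives, with $m=\sum_{j=0}^{p-1}c(z^j,z)\in(kG)^{\langle z\rangle}$,
\begin{equation}\label{eq_power}
\tilde\alpha(z)^p=1+t^nm\qquad\text{and}\qquad o(z)=\Br_z(m).
\end{equation}

We call $\xi\in\Ho^2(L,k)$ a \emph{Bockstein class} if it is inflated from an abelian extension of $L/[L,L]$ by $k^+$. These classes form a subspace, and are preserved by restriction. An abelian extension of a finite abelian $p$-group by $k^+$ splits as soon as all elements of order $p$ have lifts of order $p$. Therefore, \emph{if $Q$ is a $p$-group that is abelian or of exponent $p$, then a nonzero Bockstein class $\xi$ on $Q$ has $\xi(z)\neq0$ for some $z$ of order $p$.}

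\begin{lemma}\label{lem_linear}
Let $Z$ be an elementary abelian $p$-subgroup of $G$ with centraliser $C$. Let $\eta\in\Ho^*(G,kG)$ and $K\in Z(kG)$.
\begin{enumerate}
\item If $D\leq C$ does not contain $Z$, then $\cores_D^C$ vanishes on $\Ho^*(D,kC)$.
\item $\Br_Z(K\eta)=\Br_Z(K)\Br_Z(\eta)$.
\item If $Q$ is a $p$-subgroup and $\eta_{Q'}=0$ for all $Q'<Q$, then $(K\eta)_Q=\Br_Q(K)\eta_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $z\in Z\smallsetminus D$. As $z$ acts trivially on $kC$, restriction from $D\times\langle z\rangle$ to $D$ is surjective. Hence corestriction from $D$ to $D\times\langle z\rangle$ is zero.

(2) Write $kG=kC\oplus F$, where $F$ is spanned by $G\smallsetminus C$, and let $\pi$ be the projection onto $kC$. Every class in $\Ho^*(C,F)$ is a sum of corestrictions from subgroups not containing $Z$. So by (1) every $C$-linear map $F\to kC$ is zero in cohomology. The map $y\mapsto\pi(Ky)-\Br_Z(K)\pi(y)$ vanishes on $kC$, and the claim follows.

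(3) By Shapiro's lemma $\Ho^*(Q,kG)=\bigoplus_w\Ho^*(C_Q(w),k)$, summed over the $Q$-orbits in $G$. By hypothesis $\res_Q(\eta)$ has no component with $C_Q(w)<Q$. It is therefore represented by a cocycle with values in $kC_G(Q)$, and the formula follows.
\end{proof}

\subsection{The local structure of obstruction classes}
The next theorem holds for every finite group. The use of the trace of a logarithm in part (4) is modelled on the study of $K_1$ of $p$-adic group rings \cite{O}.

\begin{theorem}\label{th_local}
Let $\alpha\in\Aut_1(k_nG)$ and $o=\obs(\alpha)$.
\begin{enumerate}
\item Let $Z$ be an elementary abelian $p$-subgroup with centraliser $C$, and let $\pi\colon kG\to kC$ be the projection. There is $\alpha_Z\in\Aut_1(k_nC)$ with linear term $\pi\alpha_1|_{kC}$ and with $\obs(\alpha_Z)=\Br_Z(o)$.
\item If $z$ has order $p$, then $o(z)$ is the $p$th power of an element of $Z(kC_G(z))$.
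\item If $\chi(w)\neq0$ for some $\chi\in\Hom(G,k^+)$, then $o_w=0$.
\item If $w$ is $p$-regular and $K\in Z(kG)$, then $(Ko)_w$ is a Bockstein class.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By iteration we may assume that $Z=\langle z\rangle$ has order $p$. The decomposition $kG=kC\oplus F$ used above is one of $kC$-bimodules, and $F$ is a free $kZ$-module under conjugation. Write $F_n=F\otimes k_n$.

We first arrange that $\zeta=\alpha(z)$ lies in $k_nC$. Suppose that the $F_n$-component of $\zeta$ has leading term $t^jfz$, where $f\in F$ and $1\leq j<n$. The $F$-component of the coefficient of $t^j$ in $\zeta^p=1$ is $\sum_{l=0}^{p-1}z^lfz^{-l}$, so this sum vanishes. As $F$ is free, $f=zgz^{-1}-g$ for some $g\in F$, and conjugating by $1+t^jg$ removes the term $t^jfz$. We repeat this until $\zeta\in k_nC$. These conjugations change neither $o$ nor $\pi\alpha_1|_{kC}$.

Conjugation by $\zeta$ now preserves both $k_nC$ and $F_n$. By Nakayama's lemma and a comparison of ranks, $F_n$ is free over the group ring $k_n\langle\zeta\rangle$. So $\zeta$ and $z$ have fixed subspaces of the same dimension on $F_n$. Since $\alpha$ is an automorphism, the same is true on $k_nG$, and therefore on $k_nC$. Thus $\zeta$ is central in $k_nC$.

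For $x\in C$ write $\alpha(x)=a(x)+f(x)$, with $a(x)\in k_nC$ and $f(x)\in tF_n$. The element $f(x)$ commutes with $\zeta$, so by freeness $f(x)=\sum_{l=0}^{p-1}\zeta^lg(x)\zeta^{-l}$ for some $g(x)\in tF_n$. Choose lifts $\tilde\zeta\in Z(k_{n+1}C)$, $\tilde a(x)\in k_{n+1}C$ and $\tilde g(x)\in tF_{n+1}$, and put
\[
\tilde f(x)=\sum_{l=0}^{p-1}\tilde\zeta^l\,\tilde g(x)\,\tilde\zeta^{-l}.
\]
Since $\tilde\zeta^p\equiv1$ modulo $t^n$, it commutes with $\tilde g(x)$. Hence $\tilde\zeta$ commutes with $\tilde f(x)$, and
\[
\pi\big(\tilde f(x)\tilde f(y)\big)=\sum_{l=0}^{p-1}\tilde\zeta^l\,\pi\big(\tilde g(x)\tilde f(y)\big)\,\tilde\zeta^{-l}=p\,\pi\big(\tilde g(x)\tilde f(y)\big)=0.
\]
Take $\tilde\alpha(x)=\tilde a(x)+\tilde f(x)$ in \eqref{eq_c} and apply $\pi$. This gives
\[
\tilde a(x)\tilde a(y)=\big(1+t^n\pi c(x,y)\big)\tilde a(xy)\qquad(x,y\in C).
\]
So $\alpha_Z(x)=a(x)$ defines an automorphism with the required properties.

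(2) By (1) we may assume that $z$ is central. Then $\alpha(z)=z(1+\sum_{0<j<n}u_jt^j)$ with $u_j\in Z(kG)$. Using the same expression as $\tilde\alpha(z)$ in \eqref{eq_power}, we find that $o(z)=u_{n/p}^p$ if $p$ divides $n$, and $o(z)=0$ otherwise.

(3) Let $D$ be the derivation $x\mapsto\chi(x)x$. The derivation $\alpha^{-1}D\alpha$ lies in $\Der(kG)\otimes k_n$, so it lifts to a derivation $D'$ of $k_{n+1}G$, with $D'\equiv D$ modulo $t$. Extend $\tilde\alpha$ linearly. Then $D\tilde\alpha=\tilde\alpha D'+t^nh$ for some linear map $h\colon kG\to kG$, and $\tilde\alpha(u)\tilde\alpha(v)-\tilde\alpha(uv)=t^n\mu(u,v)$, where $\mu$ is bilinear and $\mu(x,y)=c(x,y)xy$ for $x,y\in G$. Applying $D$ to the second equation gives
\[
D\mu(x,y)-\mu(Dx,y)-\mu(x,Dy)=h(x)y+xh(y)-h(xy).
\]
The left-hand side is $D(c(x,y))xy$. Hence $D\circ c$ is a coboundary. Its component at $w$ is $\chi(w)o_w$.

(4) As $w$ has order prime to $p$, we may conjugate $\alpha$ so that $\alpha(w)=w$. Put $L=C_G(w)$. Let $\mathcal O$ be the ring of Witt vectors of $k$, and let $\Lambda$ be the centraliser of $w$ in $\mathcal OG$. Then $\Lambda/p\Lambda$ is the centraliser of $w$ in $kG$. Lift $K$ to $\tilde K\in Z(\mathcal OG)$, and let $\psi(y)$ be the coefficient of $w$ in $\tilde Ky$. Since $\tilde Kw^{-1}$ is central in $\Lambda$, we have $\psi(yy')=\psi(y'y)$ on $\Lambda$.

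We work in $(\Lambda\otimes\mathbb Q)[t]/(t^{n+1})$, where $\psi\log$ is a homomorphism on the group of elements congruent to $1$ modulo $t$, invariant under conjugation by $L$. For $x\in L$ choose a lift $U(x)\in(1+t\Lambda[t])x$ of $\alpha(x)$. Then
\[
U(x)U(y)U(xy)^{-1}=1+pt\,a(x,y)+t^n\tilde c(x,y),
\]
where $a(x,y)\in\Lambda[t]$, and $\tilde c(x,y)\in\Lambda$ reduces modulo $p$ to a cocycle representing $\res_L(o)$. The image of this expression under $\psi\log$ is the coboundary of $x\mapsto\psi\log(U(x)x^{-1})$, so it is a $2$-cocycle on $L$. Since $p^j/j\in p\mathbb Z_p$ for all $j\geq1$, its coefficient of $t^n$ lies in $\psi(\tilde c(x,y))+p\mathcal O$.

Therefore $(Ko)_w$ lifts to $\Ho^2(L,\mathcal O)$. As $L$ is finite and $\mathcal O$ is torsion-free, this group is $\Ext^1_{\mathbb Z}(L/[L,L],\mathcal O)$, and the statement follows.
\end{proof}

\section{Blocks with abelian defect groups}\label{sec_ab}

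In this section $B=kGb$ has an abelian defect group $P\neq1$ and inertial quotient $E$. The decomposition $P=\prod_rP_r$ of the introduction exists because $|E|$ is prime to $p$; see \cite[Section 5.2]{Go} for this and the other facts on coprime action used below.

Let $\Omega=\Omega_1(P)$ be the subgroup of elements of order dividing $p$, and put $C=C_G(\Omega)$. The group $E$ acts faithfully on $\Omega$, so the block $kCe_\Omega$ has trivial inertial quotient. By (B5) and (B6), the map $K\mapsto\Br_P(K)e_P$ gives an $E$-equivariant isomorphism
\begin{equation}\label{eq_centre}
Z(kCe_\Omega)\cong kP,
\end{equation}
which sends $ze_\Omega$ to $z$ for $z\in\Omega$.

\begin{definition}
For $d\in\HH^1(B)$ we write $\rho(d)\in\Der(kP)^E$ for the derivation that $\Br_\Omega(d)$ induces on the centre \eqref{eq_centre}.
\end{definition}

\begin{theorem}\label{th_abelian}
The map $\rho\colon\HH^1(B)\to\Der(kP)^E$ is surjective. For a derivation $d$ on $B$, with $D=\rho(d)$, the following are equivalent:
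\begin{enumerate}
\item $d$ is integrable;
\item $D$ is integrable;
\item $D(x)^r=0$ for every $r$ and every $x\in P_r$.
\end{enumerate}
Moreover
\[
\dim_k\HH^1(B)/\HHi(B)=\sum_r\ \sum_{y\in P^r/E}\rank C_{P_r}(C_E(y)).
\]
\end{theorem}

The proof needs two lemmas and a proposition.

\begin{lemma}\label{lem_surj}
The map $\rho$ is surjective.
\end{lemma}

\begin{proof}
Let $D\in\Der(kP)^E$. By (B5) the block $kCe_\Omega$ is a matrix algebra over its centre, so $D$ is induced by a class $\eta\in\Ho^1(C,kCe_\Omega)$. Put $d=\cores_C^G(\eta)\in\Ho^1(G,kG)$. With $\pi\colon kG\to kC$ the projection, the Mackey formula gives
\[
\Br_\Omega(d)=\sum_{g\in C\backslash G/C}\cores_{C\cap{}^gC}^C\big(\pi_*\res_{C\cap{}^gC}({}^g\eta)\big).
\]
If $\Omega\not\leq{}^gC$, then the term indexed by $g$ vanishes by Lemma \ref{lem_linear}(1). Otherwise $Z=\Omega\cdot{}^g\Omega$ is elementary abelian, and the class being corestricted is $\Br_Z({}^g\eta)$. If $Z\neq{}^g\Omega$ then $Z$ has larger rank than $P$. In that case $\Br_Z({}^ge_\Omega)=0$, and the term vanishes by Lemma \ref{lem_linear}(2).

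Only the terms with $g\in N_G(\Omega)$ remain. Since $N_G(\Omega,e_\Omega)/C\cong E$, we obtain
\[
e_\Omega\Br_\Omega(bd)=e_\Omega\Br_\Omega(d)=\sum_{g\in E}{}^g\eta .
\]
Thus $\rho(bd)=|E|D$, and $|E|$ is invertible in $k$.
\end{proof}

The identity \eqref{eq_bv} in the next proof is the degree one case of the formula for the Batalin--Vilkovisky operator in \cite{BKL}. It is used in \cite{ABR} to find outer derivations on blocks.

\begin{lemma}\label{lem_pth}
Let $kHf$ be a block of a finite group $H$, with an abelian defect group $P$, and let $R$ be a proper subgroup of $P$ that is central in $H$. Let $m$ be the $p$th power of an element of $Z(kHf)$. If $\Br_{R'}(m)=0$ for every $p$-subgroup $R'>R$, then $m=0$.
\end{lemma}

\begin{proof}
We first find $w\in H$ and $\chi\in\Hom(C_H(w),k^+)$ such that $K_wf$ is a unit of $kHf$, $\chi(w)\neq0$ and $\chi(R)=0$.

Choose $g\in P\smallsetminus RP^p$, and let $(P,f_P)$ be a maximal Brauer pair for $f$. By (B3) we can write $f_P=\Tr_P^{C_H(P)}(a)$, where $a=\sum a_uu$ is supported on the $p$-regular elements of $C_H(P)$. Then
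\[
\Br_P\big(\Tr_P^H(ga)\big)f_P=\Tr_{C_H(P)}^{N_H(P)}(gf_P)f_P=\sum_{h\in N_H(P,f_P)/C_H(P)}{}^hg\,f_P .
\]
This is not nilpotent, because the number of terms is prime to $p$. Therefore
\[
\Tr_P^H(ga)f=\sum_ua_u\,|C_H(gu):P|\,K_{gu}f
\]
is a unit of the local ring $Z(kHf)$. So there is $w=gu$ such that $K_wf$ is a unit and $P$ is a Sylow subgroup of $C_H(w)$. Choose a homomorphism $P\to k^+$ vanishing on $R$ but not on $g$, and let $\chi$ be its composite with the transfer $C_H(w)\to P$. As $R$ and $g$ are central in $C_H(w)$, we have $\chi(R)=0$ and $\chi(w)=\chi(g)\neq0$.

Let $c$ be a $1$-cocycle on $H$, with values in the span of the class of $w$, corresponding to $\chi$ under Shapiro's lemma. Let $d(h)=c(h)h$ be the associated derivation. Then $c(R)=0$. The coefficient of $h^{-1}$ in $c(h)$ is $-\chi(w)$ if $h^{-1}$ is conjugate to $w$, and is zero otherwise. Hence
\begin{equation}\label{eq_bv}
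\tau(d(y))=-\chi(w)\,\tau(K_wy)\qquad(y\in kH).
\end{equation}
Let $h\in H$ with $h_p\in R$. The map $x\mapsto\tau(mh\,c(x))$ is a homomorphism $C_H(h)\to k^+$. It vanishes on $R$ and on $p$-regular elements, so it vanishes on $h$. Also $d(m)=0$, as $m$ is the $p$th power of a central element. Thus $\tau(d(mh))=0$, and \eqref{eq_bv} gives $\tau(K_wmh)=0$.

So no element with $p$-part in $R$ occurs in $K_wm$. On the other hand $\Br_{R'}(K_wm)=0$ for all $R'>R$, so every element occurring in $K_wm$ has its $p$-part in $R$. Therefore $K_wm=0$, and $m=0$.
\end{proof}

\begin{proposition}\label{prop_ab}
Let $o$ be an obstruction class of $B$. If $\Br_P(o(z))e_P=0$ for all $z\in P$ of order $p$, then $o=0$.
\end{proposition}

\begin{proof}
Suppose that $o\neq0$. Some $o_w$ has nonzero restriction to a Sylow subgroup of $C_G(w)$, so there is a minimal $p$-subgroup $Q$ with $o_Q\neq0$. By Lemma \ref{lem_linear}(3) we have $o_Q=\Br_Q(b)o_Q$, and in particular $Q$ is abelian.

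Let $R$ be maximal among the $p$-subgroups of $C_G(Q)$ that contain $Q$ and satisfy $\Br_R(o_Q)\neq0$. Here $\Br_R$ acts on the second tensor factor. Some block idempotent occurring in $\Br_R(b)$ does not annihilate $\Br_R(o_Q)$. After conjugating $Q$ and $R$ we may therefore assume that $R\leq P$ and that
\[
\theta=\Br_R(o_Q)\,e_R\ \in\ \Ho^2(Q,k)\otimes Z(kC_G(R)e_R)
\]
is nonzero. By maximality,
\begin{equation}\label{eq_max}
\Br_{R'}(\theta)=0\quad\text{for all $p$-subgroups $R'$ with $R<R'\leq C_G(R)$.}
\end{equation}

\emph{Step 1: reduction to an elementary abelian subgroup.} The block $e_R$ has defect group $P$ and inertial quotient $C_E(R)$. The injectivity in (B6), together with \eqref{eq_max}, shows that $R=C_P(C_E(R))$. Put $Z=\Omega_1(R)$ and $H=C_G(Z)$. The group $C_P(C_E(Z))$ is a direct factor of $P$ lying between $Z$ and $R$, so it equals $R$. The surjectivity in (B6), applied to the block $e_Z$, now gives for each $v\in R$ an element
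\[
K^{(v)}\in Z(kH)\qquad\text{with}\qquad\Br_R(K^{(v)})\,e_R=v^{-1}e_R .
\]

\emph{Step 2: the coefficients of $\theta$ are Bockstein classes.} By Theorem \ref{th_local}(1) the class $o'=\Br_Z(o)$ is an obstruction class of $kH$. For $Q'\leq Q$ the element $o'_{Q'}$ is the projection of $o_{Q'}$ to $\Ho^2(Q',k)\otimes kC_H(Q')$, so it vanishes if $Q'<Q$. Lemma \ref{lem_linear}(3) gives
\[
\Br_R\big((K^{(v)}o')_Q\big)\,e_R=v^{-1}\theta .
\]
Let $\ell$ be a linear form on $\Ho^2(Q,k)$ that vanishes on the Bockstein classes, and apply it to the first tensor factor. By Theorem \ref{th_local}(4), no $p$-regular element occurs in $\ell\big((K^{(v)}o')_Q\big)$. By (B3), none occurs in $v^{-1}\ell(\theta)$ either. As $v\in R$ is arbitrary, no element with $p$-part in $R$ occurs in $\ell(\theta)$. By \eqref{eq_max} no other element can occur. So $\ell(\theta)=0$ for all such $\ell$, as required.

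\emph{Step 3: $R=P$.} Since $Q$ is abelian, Step 2 provides $z\in Q$ of order $p$ on which some coefficient of $\theta$ does not vanish. In other words
\[
m=\Br_R(o(z))\,e_R\neq0 .
\]
By Theorem \ref{th_local}(2), $m$ is the $p$th power of an element of $Z(kC_G(R)e_R)$. Lemma \ref{lem_pth} and \eqref{eq_max} then force $R=P$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_abelian}]
We apply Lemma \ref{lem_int}, with $q$ the exponent of $P$. The $r$th power map is an additive surjection $kP\to k[P^r]$. Put $V_r=\Hom(P_r,k[P^r])^E$, and define
\[
\delta_r(d)(x)=\big(D(x)x^{-1}\big)^r\qquad(x\in P_r,\ D=\rho(d)).
\]
The rule $D\mapsto(x\mapsto D(x)x^{-1})$ identifies $\Der(kP)$ with $\Hom(P,kP)$, and taking $E$-invariants is exact. So $\delta$ is surjective by Lemma \ref{lem_surj}.

Let $\alpha\in\Aut_1(B\otimes k_n)$ and $o=\obs(\alpha)$. The automorphism $\alpha_\Omega$ of Theorem \ref{th_local}(1) fixes $e_\Omega$. Through \eqref{eq_centre} it induces $\bar\alpha\in\Aut_1(k_nP)$, with linear term $\rho(\alpha_1)$. For $x\in P_r$ write
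\[
\bar\alpha(x)=x\Big(1+\sum_{0<j<n}u_j(x)t^j\Big).
\]
All lifts of $\bar\alpha(x)$ to $k_{n+1}P$ have the same $r$th power, which we write as $1+t^n\nu_r(\alpha)(x)$. So $\nu_r(\alpha)$ is a homomorphism on $P_r$, and
\[
\nu_r(\alpha)(x)=\begin{cases}u_{n/r}(x)^r&\text{if $r$ divides $n$,}\\0&\text{otherwise.}\end{cases}
\]
If $x$ has order $r$ and $z=x^{r/p}$, then \eqref{eq_power}, applied to $\alpha_\Omega$, shows that $\nu_r(\alpha)(x)e_P=\Br_P(o(z))e_P$. So $\nu_r(\alpha)$ is $E$-equivariant, it lies in $V_r$, and it depends additively on $o$.

The same formula \eqref{eq_power}, with lifts chosen in the centre, shows that $z\mapsto\Br_P(o(z))e_P$ is additive on $\Omega$. Hence $\nu(\alpha)=0$ implies $o=0$, by Proposition \ref{prop_ab}. All the hypotheses of Lemma \ref{lem_int} hold, and (1) is equivalent to (3).

Let $x_1,\dots,x_s$ be a basis of $P$ formed from bases of the groups $P_r$, and let $r_l$ be the order of $x_l$. A series $x_l+D(x_l)t+\cdots$ has $r_l$th power $1+D(x_l)^{r_l}t^{r_l}+\cdots$, so (2) implies (3). If (3) holds then $x_l\mapsto x_l+D(x_l)t$ defines an automorphism, so (2) holds.

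Finally, each $\delta_r$ is semilinear for an automorphism of $k$, so the codimension of $\ker\delta$ is $\sum_r\dim_kV_r$. As $k[P^r]$ is a permutation module, $V_r\cong\bigoplus_{y\in P^r/E}\Hom(P_r,k^+)^{C_E(y)}$. This gives the stated formula.
\end{proof}

\begin{corollary}\label{cor_ab}
A block with an abelian defect group $P$ has a smooth automorphism group scheme if and only if $C_{P_r}(C_E(y))=1$ for every $r$ and every $y\in P^r$. If $P$ is homocyclic, this happens if and only if $P=\foc(B)$.
\end{corollary}

\begin{proof}
If $P=P_r$ then $P^r=1$, and the condition becomes $C_P(E)=1$. Now use $P=C_P(E)\times[P,E]$ and $\foc(B)=[P,E]$.
\end{proof}

\begin{remark}\label{rem_ex}
In general the focal subgroup does not decide smoothness. Let $p$ be odd and let $G=(C_p\times C_{p^2})\rtimes C_2$, where $C_2$ acts by inversion. Then $B=kG$ is a block with $\foc(B)=P$, but $\HHi(B)$ has codimension $(p-1)/2$ in $\HH^1(B)$.
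\end{remark}

\section{Blocks with defect groups of exponent $p$}\label{sec_exp}

In this section $B=kGb$ has a defect group $P$ of exponent $p$. By (B4) we can fix a source idempotent $i$ and a simple $B$-module $S$ such that $s=\dim_k(iS)$ is prime to $p$. The linear form
\[
\varphi\colon kG\to k,\qquad\varphi(y)=s^{-1}\tr_S(iy),
\]
is invariant under conjugation by $P$. So it induces a linear map
\[
\lambda\colon\HH^1(B)\to\Hom(P,k^+),\qquad\lambda(d)(x)=\varphi\big(d(x)x^{-1}\big),
\]
where $d$ is extended by zero on the other blocks.

\begin{theorem}\label{th_expp}
There is an exact sequence
\[
0\longrightarrow\HHi(B)\longrightarrow\HH^1(B)\stackrel{\lambda}{\longrightarrow}\Hom(P/\foc(B),k^+)\longrightarrow0 .
\]
A derivation on $B$ is integrable if and only if it preserves the Jacobson radical $J(B)$.
\end{theorem}

The following lemma belongs to K\"ulshammer's theory of the $p$-power map \cite{K}. We include a proof.

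\begin{lemma}\label{lem_kul}
If the defect groups of a block $kGb$ have exponent at most $p$, then $a^p=0$ for every nilpotent $a\in Z(kGb)$.
\end{lemma}

\begin{proof}
The space $kG/[kG,kG]$ has the conjugacy classes as a basis, and the $p$th power map on it is additive. Let $v\in kGb$ be nilpotent. By (B2), the image of $v$ involves only classes whose $p$-part has order at most $p$. So the image of $v^p$ lies in the span of the $p$-regular classes, where the $p$th power map is injective. Thus $v^p\in[kG,kG]$.

Now let $w\in G$ and $y=w_p$, and choose a $p$-regular power $u$ of $w$ with $w^{-1}=u^py^{-1}$. The coefficient of $w$ in $a^p$ is $\tau\big((\Br_y(a)u)^py^{-1}\big)$. By (B1) the first paragraph applies to the blocks of $C_G(y)$ occurring in $\Br_y(b)$, so $(\Br_y(a)u)^p$ is a sum of commutators in $kC_G(y)$. As $y$ is central in $C_G(y)$, the coefficient is zero.
\end{proof}

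\begin{proposition}\label{prop_exp}
Let $o$ be an obstruction class of $B$. If $o(z)$ is nilpotent for every $z\in G$ of order $p$, then $o=0$.
\end{proposition}

\begin{proof}
We have $o(z)=\Br_z(b)o(z)$. So Theorem \ref{th_local}(2) and Lemma \ref{lem_kul} show that $o(z)=0$ for all $z$.

Suppose that $o\neq0$. Let $Q$ be a minimal $p$-subgroup with $o_Q\neq0$, choose $w\in C_G(Q)$ with $\res_Q(o_w)\neq0$, and put $y=w_p$. By Lemma \ref{lem_linear}(3) we have $o_Q=\Br_Q(b)o_Q$. Since $\Br_{Q\langle y\rangle}(o_Q)\neq0$, it follows that $\Br_{Q\langle y\rangle}(b)\neq0$. Hence $Q\langle y\rangle$ has exponent $p$.

By Theorem \ref{th_local}(1) the class $\Br_y(o)$ is an obstruction class of $kC_G(y)$. The component of $y^{-1}\Br_y(o)$ at the $p$-regular element $y^{-1}w$ is $o_w$. So $o_w$ is a Bockstein class by Theorem \ref{th_local}(4). Its restriction to $Q$ is nonzero, and therefore $o_w(z)\neq0$ for some $z\in Q$ of order $p$. This contradicts $o(z)=0$.
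\end{proof}

\begin{proof}[Proof of Theorem \ref{th_expp}]
We apply Lemma \ref{lem_int} with $V=V_p=\Hom(P/\foc(B),k^+)$ and $\delta(d)(x)=\lambda(d)(x)^p$.

Let $\alpha\in\Aut_1(B\otimes k_n)$ and $o=\obs(\alpha)$. For $1\neq x\in P$, let $\nu(\alpha)(x)\in k$ be the value on $o(x)$ of the central character of the block $e_{\langle x\rangle}$, and put $\nu(\alpha)(1)=0$. The function $\nu(\alpha)$ depends additively on $o$, and it takes equal values on elements that are fused in $B$. If $\nu(\alpha)=0$ then every $o(z)$ is nilpotent, by (B1), and so $o=0$ by Proposition \ref{prop_exp}.

We now compute $\nu(\alpha)$ by a determinant. Conjugating $\alpha$, we may assume that $\alpha(i)=i$, and for $x\in P$ we choose the lifts $\tilde\alpha(x)$ to commute with $i$. Let $x\neq1$, write $\tilde\alpha(x)^p=1+t^nm$ as in \eqref{eq_power}, and put $v=imi-\nu(\alpha)(x)i$. By (B4) the element $\Br_x(v)$ is nilpotent. So some power $v^{p^l}$ lies in $\Tr_1^{\langle x\rangle}(kG)$ and has trace zero on $S$. Then $\tr_S(v)=0$, that is, $\varphi(m)=\nu(\alpha)(x)$.

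Let
\[
\Phi(x)=1+\sum_{0<j<n}a_j(x)t^j
\]
be the determinant of $\alpha(x)$ on $iS\otimes k_n$. Then $\Phi$ is a homomorphism on $P$, and $a_1=s\lambda(\alpha_1)$. Taking the determinant of $\tilde\alpha(x)^p$ on $iS\otimes k_{n+1}$ gives
\[
1+\sum_ja_j(x)^pt^{pj}\equiv1+s\,\nu(\alpha)(x)\,t^n\pmod{t^{n+1}}.
\]
If $p$ does not divide $n$ then $\nu(\alpha)=0$. If $n=pj$ then $a_l=0$ for $l<j$, so $a_j$ is a homomorphism, and so is $\nu(\alpha)=s^{-1}a_j^p$. Being constant on fused elements, it lies in $V$. If $n=p$ then $\nu(\alpha)=\delta(\alpha_1)$, because $s^p=s$ in $k$. Every derivation $d$ is the linear term of the automorphism $\sum_{j<p}d^jt^j/j!$ over $k_p$, so $\delta$ and $\lambda$ take values in $V$.

For surjectivity we use the grading of $iBi$ in (B4), as in \cite{Lf}. Given $\psi\in V$, multiplication by $\psi(u)$ in degree $u$ is a derivation on $iBi$. By Morita invariance of $\HH^1$, it is the restriction of a derivation $d$ on $B$ with $d(i)=0$. Then $d(xi)=\psi(x)xi$ for $x\in P$, so $\lambda(d)=\psi$. Lemma \ref{lem_int} now gives the exact sequence.

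An integrable derivation preserves $J(B)$, since $J(B)\llbracket t\rrbracket$ is the largest nilpotent ideal of $B\llbracket t\rrbracket$. Conversely, if $d$ preserves $J(B)$ then it induces an inner derivation on $B/J(B)$. After subtracting an inner derivation we have $d(B)\subseteq J(B)$. Then $\lambda(d)=0$, and $d$ is integrable.
\end{proof}

\begin{corollary}\label{cor_principal}
Suppose that a Sylow $p$-subgroup of $G$ is homocyclic or of exponent $p$. The principal block of $kG$ has a smooth automorphism group scheme if and only if $G$ has no normal subgroup of index $p$.
\end{corollary}

\begin{proof}
The focal subgroup of the principal block is $P\cap[G,G]$. Apply Corollary \ref{cor_ab} and Theorem \ref{th_expp}.
\end{proof}

For instance, in characteristic $2$ the algebra $kA_4$ is a single block, and all of its derivations are integrable.

\begin{corollary}
Let $B$ and $B'$ be blocks with defect groups $P$ and $P'$ of exponent $p$. If $B$ and $B'$ are derived equivalent, or stably equivalent of Morita type, then $P/\foc(B)\cong P'/\foc(B')$.
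\end{corollary}

\begin{proof}
Both groups are elementary abelian. By Theorem \ref{th_expp} their ranks are determined by the dimensions of $\HH^1$ and $\HHi$, which are invariant \cite{BR,ML}.
\end{proof}

\section{The symmetric and alternating groups}\label{sec_sym}

The defect groups in this section can have arbitrarily large exponent and derived length. Nevertheless the obstruction classes all vanish.

\begin{theorem}\label{th_sym}
Let $G=S_n$ with $p\geq3$, or $G=A_n$ with $p\geq5$. Every obstruction class of $kG$ is zero. Hence every derivation on $kG$ is integrable, and the automorphism group scheme of $kG$ is smooth.
\end{theorem}

\begin{proof}
Let $o$ be an obstruction class and let $w\in G$ have $e_l$ cycles of length $l$, so that $C_{S_n}(w)=\prod_lC_l\wr S_{e_l}$. We show that $o_w=0$.

Let $T$ be the Sylow $p$-subgroup of the abelian group generated by the cycles of $w$. Put $W=\prod_lS_{e_l}$ if $G=S_n$, and $W=\prod_lA_{e_l}$ if $G=A_n$. Then $T\rtimes W$ is a subgroup of $C_G(w)$ of index prime to $p$.

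The abelianisation and the Schur multiplier of a symmetric group are $2$-groups, and those of an alternating group are $\{2,3\}$-groups. Thus $\Ho^2(W,k)=0$. Moreover $\Ho^1(T,k)$ is the permutation module on the cycles of length divisible by $p$. Its point stabilisers are products of groups of the same kind as $W$, so $\Ho^1(W,\Ho^1(T,k))=0$. By the Lyndon--Hochschild--Serre spectral sequence, the restriction map
\[
\Ho^2(C_G(w),k)\longrightarrow\Ho^2(T,k)
\]
is injective. If $w$ is $p$-regular then $T=1$, and we are done.

Otherwise $w$ has a cycle $c$ of length $pm$ for some $m$. The element $z=c^m\in G$ has order $p$, and
\[
C_{S_n}(z)=(C_p\wr S_m)\times S_{n-pm}.
\]
Write the base group of $C_p\wr S_m$ additively, so that $z=(1,\dots,1)$. Adding the base coordinates defines a homomorphism $\chi\colon C_{S_n}(z)\to\mathbb F_p$. The element $c$ maps to an $m$-cycle in $S_m$, so each coordinate of $c^m$ equals $\chi(c)$. Therefore $\chi(w)=\chi(c)=1$.

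By parts (1) and (3) of Theorem \ref{th_local} we have $\Br_z(o)_w=0$. This class is the restriction of $o_w$ to $C_G(w)\cap C_G(z)$, which contains $T$. Hence $o_w=0$.
\end{proof}

By smoothness, the dimension of $\Out(kS_n)$ is that of $\HH^1(kS_n)$, which is computed in \cite[Section 4]{BR}. This gives the following formula.

\begin{corollary}
If $p$ is odd, the dimensions of the algebraic groups $\Out(kS_n)$ are given by
\[
\sum_{n\geq0}\dim\Out(kS_n)\,t^n=\frac{t^p}{1-t^p}\prod_{m\geq1}\frac1{1-t^m}.
\]
\end{corollary}

Theorem \ref{th_local} holds for every finite group, but it reaches only the centralisers of elementary abelian subgroups. We do not know how to control the components $o_w$ for arbitrary defect groups, and the following question remains open.

\begin{question}\label{q}
For an arbitrary block, is the smoothness of the automorphism group scheme determined by the fusion system?
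\end{question}

\appendix
\section*{Appendix. Background on blocks}

Let $B=kGb$ be a block with a maximal Brauer pair $(P,e_P)$. For $Q\leq P$ we write $e_Q$ for the unique block idempotent of $kC_G(Q)$ with $(Q,e_Q)\leq(P,e_P)$. Two elements $x,y\in P$ are \emph{fused in $B$} if the pairs $(x,e_{\langle x\rangle})$ and $(y,e_{\langle y\rangle})$ are conjugate in $G$. The focal subgroup $\foc(B)$ is generated by the corresponding elements $x^{-1}y$. When $P$ is abelian the inertial quotient is $E=N_G(P,e_P)/C_G(P)$, and its order is prime to $p$.

Where no other source is given, the following facts can be found in \cite{L,T}.

\begin{enumerate}
\item[(B1)] For a $p$-subgroup $Q$ we have $\Br_Q(b)\neq0$ if and only if $Q$ is conjugate to a subgroup of $P$. If a block idempotent $e$ of $kC_G(Q)$ occurs in $\Br_Q(b)$, then $(Q,e)$ is conjugate to some $(Q',e_{Q'})$ with $Q'\leq P$, and the defect groups of $e$ are conjugate to subgroups of $P$.

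\item[(B2)] If $w_p$ is not conjugate to an element of $P$, then $K_wb=0$.

\item[(B3)] The idempotent $b$ is a linear combination of $p$-regular class sums whose defect groups are conjugate to subgroups of $P$. Multiplication by $b$ preserves the span of the $p$-singular class sums \cite[(61)]{K}.

\item[(B4)] Let $i\in B^P$ be a source idempotent associated with $(P,e_P)$. Then $BiB=B$, and $\Br_Q(i)e_Q=\Br_Q(i)$ for all $Q\leq P$. There is a simple $B$-module $S$ with $\dim_k(iS)$ prime to $p$ \cite[\S44]{T}. By Puig's theorem on the hyperfocal subalgebra \cite{P}, the algebra $iBi$ has a grading by the group $P/\foc(B)$ in which $xi$ has degree $x\foc(B)$ for all $x\in P$.

\item[(B5)] Suppose that $P$ is abelian. For $Q\leq P$, the block $e_Q$ has defect group $P$ and inertial quotient $C_E(Q)$, and $N_G(Q,e_Q)\subseteq C_G(Q)N_G(P,e_P)$. The centre of $kC_G(P)e_P$ is $kPe_P\cong kP$. If $E=1$ then $B$ is a matrix algebra over its centre \cite{BP}.

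\item[(B6)] (Watanabe \cite[Theorem 2]{W}.) Suppose that $P$ is abelian and let $R=C_P(E)$. The map $K\mapsto\Br_R(K)e_R$ is an isomorphism $Z(B)\to Z(kC_G(R)e_R)$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABR} M.\ Antrobus, B.\ Briggs, L.\ Rubio y Degrassi, {\em Outer derivations on blocks of group algebras}, arXiv:2601.09602.

\bibitem{BKL} D.\ Benson, R.\ Kessar, M.\ Linckelmann, {\em On the BV structure of the Hochschild cohomology of finite group algebras}, Pacific J. Math. {\bf 313} (2021), 1--44.

\bibitem{BR} B.\ Briggs, L.\ Rubio y Degrassi, {\em On the Lie algebra structure of integrable derivations}, arXiv:2205.01660.

\bibitem{BP} M.\ Brou\'e, L.\ Puig, {\em A Frobenius theorem for blocks}, Invent. Math. {\bf 56} (1980), 117--128.

\bibitem{FGM} D.\ R.\ Farkas, C.\ Geiss, E.\ N.\ Marcos, {\em Smooth automorphism group schemes}, in: Representations of algebras (S\~ao Paulo, 1999), Lecture Notes in Pure and Appl. Math. {\bf 224}, Dekker (2002), 71--89.

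\bibitem{G} M.\ Gerstenhaber, {\em On the deformation of rings and algebras. III}, Ann. of Math. (2) {\bf 88} (1968), 1--34.

\bibitem{Go} D.\ Gorenstein, {\em Finite Groups}, second edition, Chelsea (1980).

\bibitem{K} B.\ K\"ulshammer, {\em Group-theoretical descriptions of ring-theoretical invariants of group algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. {\bf 95}, Birkh\"auser (1991), 425--442.

\bibitem{ML} M.\ Linckelmann, {\em Integrable derivations and stable equivalences of Morita type}, Proc. Edinb. Math. Soc. (2) {\bf 61} (2018), 343--362.

\bibitem{Lf} M.\ Linckelmann, {\em On automorphisms and focal subgroups of blocks}, arXiv:1612.07739.

\bibitem{L} M.\ Linckelmann, {\em The Block Theory of Finite Group Algebras, Volumes 1 and 2}, London Math. Soc. Student Texts {\bf 91} and {\bf 92}, Cambridge University Press (2018).

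\bibitem{LW} M.\ Linckelmann, J.\ Wang, {\em The Lie algebra structure of $\mathrm{HH}^1(B)$ for blocks with a normal defect group}, arXiv:2610.32673.

\bibitem{O} R.\ Oliver, {\em Whitehead Groups of Finite Groups}, London Math. Soc. Lecture Note Ser. {\bf 132}, Cambridge University Press (1988).

\bibitem{P} L.\ Puig, {\em The hyperfocal subalgebra of a block}, Invent. Math. {\bf 141} (2000), 365--397.

\bibitem{T} J.\ Th\'evenaz, {\em $G$-Algebras and Modular Representation Theory}, Oxford University Press (1995).

\bibitem{W} A.\ Watanabe, {\em Note on a $p$-block of a finite group with abelian defect group}, Osaka J. Math. {\bf 26} (1989), 829--836.

\end{thebibliography}
\end{document}
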